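\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\LL{,\ldots,}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{When all directed cycles have the same length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For every $\ell\ge 2$, we construct all digraphs in which every directed cycle has length $\ell$. The construction starts from a directed cycle of length $\ell$ and uses three operations. This extends a theorem of Seymour, who did the case $\ell=3$. We also give simpler constructions for $\ell=4$ and $\ell=5$, and show that they do not extend to larger $\ell$.
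\end{abstract}

\section{Introduction}
Digraphs in this paper are finite and loopless, but may have parallel edges and directed cycles of length two ({\em digons}). Paths and cycles are directed unless we say otherwise, and $\ell\ge 2$ is an integer. A digraph is {\em $\ell$-cyclic} if each of its cycles has length $\ell$. Our aim is to construct all such digraphs. Since every cycle lies in a strong component, it is enough to construct those that are strongly connected and have at least two vertices.

Seymour~\cite{three} singled out two classes of examples. Suppose that $V(G)$ is partitioned into sets $V_0\LL V_{\ell-1}$, and every edge goes from some $V_i$ to $V_{i+1}$, with subscripts modulo $\ell$. Then $G$ is {\em $\ell$-pinched} if some $V_i$ has only one member. It is {\em $\ell$-annular} if it can be drawn in the plane without crossings, with $V_0\LL V_{\ell-1}$ on $\ell$ successive half-lines from the origin, and with each edge from $V_i$ to $V_{i+1}$ in the sector between the corresponding half-lines. Both kinds of digraph are $\ell$-cyclic. A {\em special edge sum} glues two digraphs along an edge that, in each of them, is the only edge leaving its tail or the only edge entering its head. The main theorem of~\cite{three} is:
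\begin{thm}\label{seymour}
Special edge sums suffice to build, from 3-pinched digraphs, every strongly connected 3-cyclic digraph whose underlying graph is simple and 2-connected.
\end{thm}
Seymour asked for a construction for general $\ell$, suggested the pinched and annular digraphs as building blocks, and reported that an attempt with Bartell on the case $\ell=4$ had not succeeded.

The closest later work is by Berger, Carter and Seymour~\cite{weight}. A digraph is {\em weightable} if its edges can be given real weights that sum to one on every cycle. They build all weightable digraphs from those that can be drawn circulating around a point of the plane, by means of six constructions, and they deduce a polynomial-time test for weightability. This also tests whether a digraph is $\ell$-cyclic. But their constructions take no account of lengths, and the pieces into which they break an $\ell$-cyclic digraph need not be $\ell$-cyclic.

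We give a construction that stays within the $\ell$-cyclic digraphs. A {\em thread} is a path of positive length whose internal vertices have in-degree and out-degree one. To {\em remove} it is to delete its edges and internal vertices. If $C$ is a path or cycle, $C[x,y]$ is its subpath from $x$ to $y$. As in~\cite{weight}, a drawing without crossings in the sphere is {\em diplanar} if at each vertex the entering edges are consecutive in the cyclic order. Here are the three operations.
\begin{itemize}
\item {\bf Splice.} Let $G_1,G_2$ be disjoint, let $z_i\in V(G_i)$, and let $k\ge 0$. Let $P_1\LL P_k$ be edge-disjoint threads of $G_1$, where $P_j$ is from $x_j$ to $z_1$ and has length $a_j$. Let $Q_1\LL Q_k$ be edge-disjoint threads of $G_2$, where $Q_j$ is from $z_2$ to $y_j$ and has length $b_j>\ell-a_j$. Remove these $2k$ threads, identify $z_1$ with $z_2$, and for each $j$ add a new thread from $x_j$ to $y_j$ of length $a_j+b_j-\ell$.

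\item {\bf Graft.} Let $C$ be a cycle of $G_2$, and let $S,T\subseteq V(C)$ each have size one or two. Suppose that each edge of $G_2$ not in $C$ has its tail in $S$ or outside $V(C)$, and has its head in $T$ or outside $V(C)$. Let $G_1$ share with $G_2$ exactly the vertices of $S\cup T$, and no edges. Suppose that for all distinct $x\in S$ and $y\in T$, there is a thread $P_{xy}$ of $G_1$ from $x$ to $y$, with the same length as $C[x,y]$ and with no internal vertex in $S\cup T$. From $G_1\cup G_2$, remove the threads $P_{xy}$, and delete $E(C)$ and $V(C)\setminus (S\cup T)$. The graft is {\em small} if $|S\cup T|\le 2$.

\item {\bf Bypass.} Take a diplanar drawing of $G$ in which a (directed) cycle $C$ bounds a region. Choose distinct $x,y\in V(C)$, and add a new thread from $x$ to $y$ with the same length as $C[x,y]$.
\end{itemize}
Our main result is:
\begin{thm}\label{main}
For every $\ell\ge 2$, a strongly connected digraph with at least two vertices is $\ell$-cyclic if and only if it can be made from cycles of length $\ell$ by splices, grafts and bypasses.
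\end{thm}

Splices and small grafts, like special edge sums, have purely local hypotheses and identify at most two pairs of vertices. For $\ell\le 5$ they are all that we need, and the building blocks are those that Seymour proposed. Let $A$ be the digraph with vertex set $\mathbb{Z}_4$ and edges $i\to i+1$ and $i\to i+2$. Let $A^*$ be the eight-vertex digraph obtained by subdividing once each edge $i\to i+2$.
\begin{thm}\label{small}
Every strongly connected $\ell$-cyclic digraph with at least two vertices can be made by splices and small grafts, starting from
\begin{itemize}
\item $\ell$-pinched digraphs, if $\ell\le 3$;
\item 4-pinched digraphs and copies of $A^*$, if $\ell=4$;
\item 5-annular digraphs, if $\ell=5$.
\end{itemize}
\end{thm}
All three bounds on $\ell$ are best possible:
\begin{thm}\label{sharp}
Not all strongly connected $\ell$-cyclic digraphs with at least two vertices can be made by splices and small grafts, if we start from
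\begin{itemize}
\item $\ell$-pinched digraphs, and $\ell\ge 4$; or
\item $\ell$-pinched digraphs and finitely many others, and $\ell\ge 5$; or
\item $\ell$-pinched digraphs and planar digraphs, and $\ell\ge 6$.
\end{itemize}
\end{thm}
A bypass produces a planar digraph, so the last bullet also shows that small grafts would not be enough in \ref{main} when $\ell\ge 6$. The hypothesis of a bypass is easy to check but is not local, and we do not know an explicit construction for all $\ell$ in which every operation is local.

The outline of our proof comes from~\cite{weight}: reduce to the strongly 2-connected case, and then apply the structure theorem for Pfaffian braces, due to Robertson, Seymour and Thomas~\cite{pfaffians} and McCuaig~\cite{mccuaig}. In particular, the splice is a version with lengths of the first reduction of~\cite{weight}, which in matching theory is decomposition along a tight cut. After that, the graft does the work of their four constructions at cutsets of size two, three and four. In the planar case we show that a single edge can always be deleted and then restored by a bypass, and this replaces both their planar construction and their building blocks. Our proofs use no theorem of~\cite{weight}. In the final section we deduce a three-operation construction for the weightable digraphs.

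\section{Why the operations are safe}
We begin with a lemma about drawings.
\begin{thm}\label{facial}
In a diplanar drawing, let $f$ be a region bounded by a cycle of the underlying graph, and let $P$ be a path of positive length from $x$ to $y$ in the boundary of $f$. Then every path from $y$ to $x$ forms a cycle with $P$.
\end{thm}
\Proof
Suppose that a path $R$ from $y$ to $x$ has an internal vertex in $P$, and let $p$ be the first such vertex of $R$. Then $D=P[p,y]\cup R[y,p]$ is a cycle. Let $\Delta$ be the open disc bounded by $D$ that includes $f$.

Let $e,e'$ be the edges of $P$ entering and leaving $p$, and let $g$ be the edge of $R$ entering $p$; so $g\ne e$. If we go around $p$ from $e'$, passing first through $f$, then we meet $e$ next, and we stay in $\Delta$ until we reach $g$. Thus $e$ is drawn in $\Delta$, and by diplanarity every edge at $p$ that is drawn in $\Delta$ has head $p$. At an internal vertex of $P[p,y]$, no edge at all is drawn in $\Delta$.

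Since $P[x,p]$ meets $D$ only in $p$, we have $x\in \Delta$. Let $q$ be the last vertex of $R$ in $D$. Then $q$ is $p$ or an internal vertex of $P[p,y]$, and the edge of $R$ leaving $q$ is drawn in $\Delta$, a contradiction. This proves \ref{facial}.~\bbox

\begin{thm}\label{safe}
A splice, graft or bypass applied to $\ell$-cyclic digraphs produces an $\ell$-cyclic digraph.
\end{thm}
\Proof
We use the notation of the definitions. Let $D$ be a cycle of the digraph produced. We may assume that $D$ is not a cycle of one of the given digraphs.

For a splice, let $z$ be the identified vertex. Every path from $G_2$ to $G_1$ contains $z$. So $D$ consists of a path of $G_1$ from $z$ to some $x_j$, the $j$th new thread, and a path of $G_2$ from $y_j$ to $z$. The first of these forms a cycle with $P_j$, and the last forms a cycle with $Q_j$. Hence $D$ has length $(\ell-a_j)+(a_j+b_j-\ell)+(\ell-b_j)=\ell$.

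For a graft, the edges of $D$ in $G_2$ can be partitioned into paths, each from some $x\in S$ to some $y\in T\setminus\{x\}$ and with no internal vertex in $C$. Such a path forms a cycle with $C[y,x]$, and so has the same length as $P_{xy}$. Replacing each by the corresponding thread $P_{xy}$ turns $D$ into a cycle of $G_1$ of the same length.

For a bypass, $D$ consists of the new thread and a path of $G$ from $y$ to $x$. By \ref{facial}, replacing the thread by $C[x,y]$ gives a cycle of $G$ of the same length. This proves \ref{safe}.~\bbox

\section{Networks and their cutsets}
For the converse, it helps to regard a thread as one long edge. An {\em $\ell$-network} is a strongly connected digraph $H$ with at least two vertices, in which each edge $e$ has a positive integer {\em length} $w(e)$, and every cycle has total length $\ell$. Replacing each edge $e$ by a thread of length $w(e)$ gives an $\ell$-cyclic digraph $H^*$. Every strongly connected $\ell$-cyclic digraph with at least two vertices arises in this way, with all lengths one.

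Every closed walk of an $\ell$-network has length divisible by $\ell$. So, as in~\cite{three}, we can give each vertex $v$ a {\em level} $\lambda(v)\in\{0\LL \ell-1\}$, namely the length modulo $\ell$ of the walks to $v$ from a fixed vertex. Let $d(u,v)\in\{0\LL \ell-1\}$ be congruent to $\lambda(v)-\lambda(u)$ modulo $\ell$. The vertices of a cycle have distinct levels, which occur in cyclic order, and a subpath of the cycle from $u$ to $v$ has length $d(u,v)$. In particular $w(uv)=d(u,v)$ for every edge $uv$. Each cycle contains exactly one {\em descent}, that is, one edge $uv$ with $\lambda(v)<\lambda(u)$.

A digraph is {\em simple} if it has no parallel edges. It is {\em 2-strong} if it has at least three vertices and is strongly connected after deleting any one vertex. It is {\em 3-weak} if its underlying graph is connected after deleting any set of at most two vertices. By Menger's theorem, in a 2-strong digraph there are two disjoint paths from any pair of vertices to any pair of vertices.

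One network is {\em smaller} than another if it has fewer vertices, or equally many vertices and fewer edges. An $\ell$-network $H$ is {\em reducible} if $H^*$ is a splice or graft of $H_1^*,H_2^*$ for some smaller $\ell$-networks $H_1,H_2$, where the graft is required to be small if $\ell\le 5$.

\begin{thm}\label{onecut}
An $\ell$-network with at least three vertices is reducible unless it is simple and 2-strong.
\end{thm}
\Proof
Let $H$ be the network. Suppose that $e,e'$ are both edges from $x$ to $y$; so they have the same length. Let $H_1=H\setminus e'$. Let $H_2$ have vertices $x,y$, three edges from $x$ to $y$ of length $w(e)$, and one edge from $y$ to $x$ of length $\ell-w(e)$. Then $H^*$ is a small graft of $H_1^*,H_2^*$, with $S=\{x\}$ and $T=\{y\}$.

Now suppose that $H$ is not 2-strong. Then there is a vertex $z$, and a partition of the other vertices into nonempty sets $X,Y$, with no edge from $Y$ to $X$. Let $e_j=x_jy_j\;(1\le j\le k)$ be the edges from $X$ to $Y$. Choose a path $L_j$ from $z$ to $x_j$, and a path $M_j$ from $y_j$ to $z$. Then $L_j$ avoids $Y$ and $M_j$ avoids $X$, and so $L_j,e_j,M_j$ form a cycle.

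Obtain $H_1$ from $H[X\cup\{z\}]$ by adding, for each $j$, an edge $x_jz$ of length $w(e_j)+w(M_j)$. Obtain $H_2$ from $H[Y\cup\{z\}]$ by adding, for each $j$, an edge $zy_j$ of length $w(L_j)+w(e_j)$. Both are strongly connected. A cycle of $H_1$ uses at most one new edge, and replacing that edge by $e_j$ and $M_j$ gives a cycle of $H$ of the same length. So $H_1$ is an $\ell$-network, and similarly so is $H_2$. The lengths of the two $j$th new edges sum to $\ell+w(e_j)$, and so $H^*$ is a splice of $H_1^*,H_2^*$. This proves \ref{onecut}.~\bbox

Let $B(H)$ be the bipartite graph with two adjacent vertices $v^+,v^-$ for each $v\in V(H)$, and with an edge $u^+v^-$ for each edge $uv$ of $H$. If $S,T\subseteq V(H)$, let $B(H;S,T)$ be obtained from $B(H)$ by deleting $x^+$ for all $x\in S$ and $y^-$ for all $y\in T$. The sets $S,T$ may intersect. We need the following theorem of~\cite{pfaffians,mccuaig}.
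\begin{thm}\label{rst}
Let $H$ be a simple 2-strong digraph, and suppose that some set of edges contains an odd number of edges of every cycle. Then either $B(H)$ is planar, or $B(H)$ is the Heawood graph, or there exist $S,T\subseteq V(H)$ with $|S|=|T|=2$ such that $B(H;S,T)$ has at least three components.
\end{thm}
In the language of those papers, the hypothesis says that $B(H)$ is a brace with a Pfaffian orientation (see also~\cite[Section 4]{weight} for this translation). Such a brace is the Heawood graph or is built from planar braces by ``trisums''. A trisum glues three graphs along a cycle of length four and then may delete edges of that cycle, and the vertices of this cycle give $S$ and $T$.

The next result handles the third outcome.
\begin{thm}\label{pocket}
Let $H$ be a simple 2-strong $\ell$-network, and let $S,T\subseteq V(H)$ with $|S|=|T|=2$. Suppose that $B(H;S,T)$ has at least three components, or that $S=T$ and it has at least two. Then $H$ is reducible.
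\end{thm}
\Proof
We call the members of $S\cup T$ {\em terminals}. A {\em link} is a path between two distinct terminals with no terminal in its interior. Choose disjoint paths $R_1,R_2$ from $T$ to $S$, possibly of length zero, where $R_1$ is from $r$ to $p$ and $R_2$ is from $s$ to $q$. Thus $S=\{p,q\}$ and $T=\{r,s\}$, and the only possible coincidences are $r=p$ and $s=q$.

A component of $B(H;S,T)$ that contains none of $r^+,p^-,s^+,q^-$ has vertex set $\{v^+,v^-:v\in W\}$, for some nonempty set $W$ containing no terminal. We call $W$ a {\em pocket}. Every edge entering $W$ has its tail in $S$, and every edge leaving $W$ has its head in $T$. In particular, $R_1$ and $R_2$ avoid all pockets. If $r\ne p$, then $R_1$ shows that $r^+,p^-$ lie in one component, and if $r=p$ then both have been deleted. The same holds for $s^+,q^-$. Consequently one of the following holds:
\begin{itemize}
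\item[(i)] there are two disjoint pockets $W,W'$; or
\item[(ii)] there is just one pocket $W$, the four terminals are distinct, and there are distinct components $K_1,K_2$ with $r^+,p^-\in V(K_1)$ and $s^+,q^-\in V(K_2)$.
\end{itemize}

A {\em $W$-link} is a link whose interior is a nonempty subset of $W$. Let $v\in W$ and $x\in S$. There is a path from $x$ to $v$ avoiding the other member of $S$, and all its vertices except $x$ lie in $W$. Similarly, there is a path from $v$ through $W$ to each member of $T$. So there is a $W$-link from $x$ to $y$, for all distinct $x\in S$ and $y\in T$. In case (i) the same is true of $W'$.

\step{1}{The terminals have distinct levels, which occur in the cyclic order $r,p,s,q$. Every $W$-link from $x$ to $y$ has length $d(x,y)$, and in case {\em (i)} so does every $W'$-link.}
A $W$-link from $p$ to $r$ forms a cycle with $R_1$, and one from $q$ to $s$ forms a cycle with $R_2$, so these have the stated lengths. In case (i) the same applies to $W'$. Moreover, take a link from $p$ to $s$ through one of $W,W'$, and a link from $q$ to $r$ through the other. These form a cycle with $R_1$ and $R_2$, and the claim follows.

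So we assume (ii). There is no link from $s$ to $p$, or from $r$ to $q$, since $K_1\ne K_2$. Take a path of $H\setminus r$ from $q$ to $p$. Its last link does not start at $s$, and so is a link $L_1$ from $q$ to $p$. Similarly there is a link $L_2$ from $p$ to $q$. For $i=1,2$, every internal vertex $v$ of $L_i$ or $R_i$ has $v^+,v^-\in V(K_i)$. Hence every $W$-link from $p$ to $s$ forms a cycle with $R_2$ and $L_1$, and every $W$-link from $q$ to $r$ forms a cycle with $R_1$ and $L_2$. So these links have the stated lengths. Also, the levels of $p,s,q$ are in cyclic order, and so are those of $q,r,p$. This proves (1).

\bigskip
Obtain $H_1$ from $H\setminus W$ by adding a new edge $xy$ of length $d(x,y)$ for all distinct $x\in S$ and $y\in T$. Let $H_2$ consist of $W$, the terminals, the edges of $H$ with an end in $W$, and a new cycle $C$. Here $C$ passes through just the terminals, in the order $r,p,s,q$, and each edge $xy$ of $C$ has length $d(x,y)$. Both $H_1$ and $H_2$ are strongly connected.

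\step{2}{$H_1$ and $H_2$ are $\ell$-networks, and are smaller than $H$.}
Let $D$ be a cycle of $H_1$. If it has at most one new edge, then by replacing that edge with a $W$-link we obtain a cycle of $H$ of the same length. So suppose that $D$ has two new edges, one leaving $p$ and one leaving $q$. In case (i), it follows that $D$ does not enter $W'$, and we replace one new edge by a $W$-link and the other by a $W'$-link. In case (ii), the rest of $D$ consists of two links from $T$ to $S$, which must be from $r$ to $p$ and from $s$ to $q$. Each of them forms a cycle with a $W$-link. So $D$ has length $d(r,p)+d(p,s)+d(s,q)+d(q,r)$, which equals $\ell$ by (1).

Now let $D$ be a cycle of $H_2$. If it contains at most one terminal, it is a cycle of $H$. Otherwise it is made of $W$-links and edges of $C$, and any of these from $x$ to $y$ has length $d(x,y)$. If $r\ne p$, then $rp$ is the only edge of $H_2$ leaving $r$ and the only one entering $p$; and similarly for $s,q$. Thus $D$ visits its terminals in the same cyclic order as $C$, and has length $\ell$ by (1).

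Finally, $H_1$ has fewer vertices than $H$, and so does $H_2$ in case (i). In case (ii), $H_2$ has four edges with no end in $W$. But $H$ has at least five, namely the edges leaving $r$ or $s$, and the first edge of $L_1$. This proves (2).

\bigskip
Thus $H^*$ is a graft of $H_1^*,H_2^*$, and it remains to show that the graft is small if $\ell\le 5$. Suppose not. Since a $W$-link has at least two edges, $d(p,s),d(q,r)\ge 2$. So by (1) there are exactly three terminals, and by symmetry we may assume that $s=q$ and $d(r,p)=1$.

Choose a path $R$ of $H\setminus p$ from $r$ to $q$, and a path $R'$ of $H\setminus r$ from $q$ to $p$. Neither meets $W$, since $R$ could not enter it and $R'$ could not leave it. So each forms a cycle with a $W$-link. Hence the internal vertices of $R$ have levels strictly between those of $r$ and $q$ in cyclic order, and the internal vertices of $R'$ have levels strictly between those of $q$ and $p$. These two sets of levels are disjoint, because $d(r,p)=1$. Consequently $R,R'$ and a $W$-link from $p$ to $r$ form a cycle that visits $r,q,p$ in this order, contrary to (1). This proves \ref{pocket}.~\bbox

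An $\ell$-network is {\em prime} if it is simple, 2-strong and 3-weak, and has a diplanar drawing.
\begin{thm}\label{decomp}
Every $\ell$-network with at least three vertices is reducible or prime.
\end{thm}
\Proof
Suppose that $H$ is not reducible. By \ref{onecut} it is simple and 2-strong, and by \ref{pocket} with $S=T$ it is 3-weak. Every cycle has exactly one descent, so \ref{rst} applies, and by \ref{pocket} its third outcome does not hold. If $B(H)$ is planar, then contracting the edges $v^+v^-$ gives a diplanar drawing of $H$, as required.

Suppose that $B(H)$ is the Heawood graph, which is cubic, with 14 vertices and no cycle of length four. Then $H$ has seven vertices, all with in-degree and out-degree two, and has no digon and no transitive triangle. By K\"onig's theorem, $E(H)$ can be partitioned into two spanning unions $F_1,F_2$ of disjoint cycles. If $F_1$ is not a single cycle, it consists of cycles of three and four edges. The longer one has no chord, so four edges of $F_2$ go from it to distinct vertices of the shorter one, which is impossible. Thus $F_1$, and similarly $F_2$, is a Hamilton cycle. But a Hamilton cycle visits the vertices in the cyclic order of their levels, so $F_1=F_2$, a contradiction. This proves \ref{decomp}.~\bbox

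\section{Diplanar networks}
In this section, $H$ is a simple 2-strong $\ell$-network with a fixed diplanar drawing. Its underlying graph is 2-connected, so each region $f$ is bounded by a cycle of that graph. A {\em source} of $f$ is a vertex that is the tail of both its edges on the boundary of $f$, and a {\em sink} is defined similarly. Let $\sigma(f)$ be the number of sources of $f$. If $\sigma(f)=0$ we call $f$ {\em directed}. Otherwise its boundary consists of $2\sigma(f)$ paths, each from a source to a sink, which we call its {\em sides}.

At each vertex, exactly two angles lie between an entering edge and a leaving edge. Counting the other angles gives $\sum_f 2\sigma(f)=2|E(H)|-2|V(H)|$, and so by Euler's formula,
\begin{equation*}
\sum_f(1-\sigma(f))=2. \tag{$*$}
\end{equation*}
In particular there is a directed region. A {\em rim edge} is an edge on the boundary of a directed region.

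\begin{thm}\label{rim}
If $xy$ is a rim edge, then every path from $x$ to $y$ has length $w(xy)$. Moreover, $w(xy)\ge 2$, and no other rim edge has tail $x$.
\end{thm}
\Proof
Let $C$ bound a directed region and contain $xy$. The first statement follows from \ref{facial} applied to $C[y,x]$. Let $xy'$ be any other edge leaving $x$; there is one, since $H$ is 2-strong. Adding $xy'$ to a path of $H\setminus x$ from $y'$ to $y$ gives a path from $x$ to $y$, and so $w(xy')<w(xy)$. Hence $w(xy)\ge 2$. If $xy'$ were a rim edge, we would also have the reverse inequality. This proves \ref{rim}.~\bbox

\begin{thm}\label{peel}
There is an edge $e$ such that $H\setminus e$ is an $\ell$-network, and $H^*$ is obtained from $(H\setminus e)^*$ by a bypass.
\end{thm}
\Proof
Let $e=xy$ be on the boundary of a directed region $f$, and let $f'$ be the other region incident with $e$. The edges leaving $x$ are consecutive, there are at least two of them, and $e$ is at one end of this interval. So $x$ is a source of $f'$. Similarly $y$ is a sink of $f'$, and so $e$ is a side of $f'$. In particular, each rim edge is incident with only one directed region.

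Let $\mathcal{F}$ be the set of regions $g$ with $\sigma(g)\ge 2$. By $(*)$ there are $2+\sum_{g\in\mathcal{F}}(\sigma(g)-1)$ directed regions. Each has at least two edges, so the number of rim edges is at least
$$4+\sum_{g\in\mathcal{F}}2(\sigma(g)-1)\ge 4+\sum_{g\in\mathcal{F}}\sigma(g).$$
On the other hand, by \ref{rim}, at most $\sigma(g)$ sides of a region $g\in\mathcal{F}$ are rim edges. Hence we can choose $e$ with $\sigma(f')=1$.

Let $C$ bound $f$, and let $Q$ be the side of $f'$ other than $e$. By \ref{facial}, $Q\cup C[y,x]$ is a cycle. So $w(Q)=w(e)$, and $H\setminus e$ is strongly connected. This cycle bounds a region of the drawing of $H\setminus e$, and that drawing is diplanar. Thus restoring $e$ is a bypass. This proves \ref{peel}.~\bbox

Suppose that an $\ell$-network $J$ has just two vertices $x,y$. Then all its edges from $x$ to $y$ have one length, and so do all its edges from $y$ to $x$. We can draw $J^*$ by starting with a cycle around the origin, and adding the other threads one at a time in the infinite region. So $J^*$ is made from a cycle of length $\ell$ by bypasses, and it is $\ell$-annular. It is also $\ell$-pinched. Now we can prove \ref{main}.

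\bigskip
\noindent{\bf Proof of \ref{main}.\ \ }
The ``if'' part is \ref{safe}. For the converse, we show by induction that $J^*$ can be constructed for every $\ell$-network $J$. We have just seen this when $J$ has two vertices. Otherwise, by \ref{decomp} and \ref{peel}, $J^*$ is obtained by one of the three operations from the subdivisions of one or two smaller $\ell$-networks. This proves \ref{main}.~\bbox

\section{When $\ell$ is at most five}
By \ref{decomp} and induction, when $\ell\le 5$ every $\ell$-network $H$ has the property that $H^*$ can be made by splices and small grafts from subdivisions of two-vertex networks and prime networks. So to prove \ref{small} it suffices to examine the primes. We regard $A$ as a 4-network, in which vertex $i$ has level $i$. (A cycle of length eight would need all four edges $i\to i+2$, and these form two digons.)

\begin{thm}\label{four}
There is no prime $\ell$-network with $\ell\le 3$, and every prime 4-network is isomorphic to $A$.
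\end{thm}
\Proof
Let $H$ be a prime $\ell$-network with $\ell\le 4$. It has a directed region, and by \ref{rim} each edge of this region has length at least two. So $\ell=4$, and the region is bounded by a digon with vertices $x,y$ say. By \ref{rim}, every path between $x$ and $y$, in either direction, has length two.

Let $M$ be the set of middle vertices of the two-edge paths from $x$ to $y$. Since $H$ is 2-strong, every edge leaving $x$ or entering $y$ is in a path from $x$ to $y$. Hence $M$ is the set of out-neighbours of $x$ other than $y$, and also the set of in-neighbours of $y$ other than $x$.

Let $H'=H\setminus\{x,y\}$. In $H'$, every vertex can be reached from $M$, since $H\setminus y$ is strongly connected; and similarly every vertex can reach $M$. But no path of $H'$ joins two members of $M$, since it would extend to a path from $x$ to $y$ with at least three edges. So each strong component of $H'$ contains exactly one member of $M$, and there are no edges between these components. As $H$ is 3-weak, $M$ has just one member $m$.

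Similarly there is just one two-edge path from $y$ to $x$, with middle vertex $m'$ say, and $m'\ne m$ since their levels differ. The only neighbours of $\{x,y\}$ are $m$ and $m'$, so $H$ has no other vertices. Since $m,m'$ have out-degree at least two, they form a digon. This proves \ref{four}.~\bbox

\begin{thm}\label{nosaddle}
In a diplanar drawing of a prime 5-network, every region $f$ has $\sigma(f)\le 1$.
\end{thm}
\Proof
Suppose that $k=\sigma(f)\ge 2$. Let the sources and sinks of $f$ be $x_1,y_1\LL x_k,y_k$ in order, where the $x_i$ are the sources. We read subscripts modulo $k$.

\step{1}{Every path from a sink $y$ of $f$ to a source $x$ of $f$ has length at least two.}
Suppose that $yx$ is an edge of length one. If $x,y$ are not consecutive on the boundary of $f$, then a closed curve along $yx$ and through $f$ shows that $\{x,y\}$ is a cutset. So they are consecutive, and $xy$ is an edge. The digon on $x,y$ bounds a region, because the network is simple and 3-weak. Thus $yx$ is a rim edge, contrary to \ref{rim}. This proves (1).

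\bigskip
For each side of $f$ in turn, draw in $f$ a new edge with the same ends and the same length as that side. The drawing stays diplanar, and by \ref{facial} we still have a 5-network. It is 2-strong and satisfies (1). It has a region $f'$ bounded by the new edges $e_i=x_iy_i$ and $g_i=x_{i+1}y_i$ $(1\le i\le k)$. No cycle contains two disjoint new edges, since by (1) such a cycle would have length at least six.

There are two disjoint paths from $\{y_i,y_{i+1}\}$ to $\{x_i,x_{i+1}\}$. They do not form a single cycle with $e_i$ and $e_{i+1}$, and so there are disjoint cycles containing $e_i$ and $e_{i+1}$ respectively. For a cycle $D$, let $\Delta(D)$ be the closed disc bounded by $D$ that does not include $f'$. For each $i$, choose a cycle $D_i$ containing $e_i$ with $\Delta(D_i)$ minimal.

\step{2}{$D_i$ and $D_{i+1}$ are disjoint, for each $i$.}
Let $D$ be any cycle containing $e_i$. The common vertices of the paths $D\setminus e_i$ and $D_i\setminus e_i$ occur in the same order in both, since this order is determined by their levels. So if $D$ entered the interior of $\Delta(D_i)$, we could reroute $D_i\setminus e_i$ along a subpath of $D$ and make the disc smaller. Hence $\Delta(D_i)\subseteq\Delta(D)$.

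Now let $D,D'$ be disjoint cycles containing $e_i,e_{i+1}$ respectively. Each has an edge incident with $f'$, and so avoids the disc of the other. Thus $\Delta(D)$ and $\Delta(D')$ are disjoint. This proves (2).

\bigskip
The path $D_i\setminus e_i$ runs from $y_i$ to $x_i$. So we may walk along $D_k\setminus e_k$, $g_{k-1}$, $D_{k-1}\setminus e_{k-1}$, $g_{k-2}$, and so on, until a vertex is first repeated. By (2), the resulting cycle contains $g_j$ and $g_{j-1}$ for some $j$. These edges are disjoint, a contradiction. This proves \ref{nosaddle}.~\bbox

\begin{thm}\label{five}
If $H$ is a prime 5-network then $H^*$ is 5-annular.
\end{thm}
\Proof
Take a diplanar drawing of $H$, with a directed region $f_0$. Choose a cycle $C$, bounding a closed disc $\Delta\supseteq f_0$, such that the part of $H^*$ in $\Delta$ has a 5-annular drawing in which $C$ bounds the infinite region. Choose it with $\Delta$ maximal. (The boundary of $f_0$ is one such cycle.)

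Suppose that some edge is drawn outside $\Delta$, and call such edges {\em outer}. Since $H$ is 2-strong, there are distinct $x,y\in V(C)$ such that an outer edge leaves $x$ and an outer edge enters $y$. Choose them with $C[x,y]$ minimal. Then no outer edge is incident with an internal vertex of $C[x,y]$. By diplanarity, $C[x,y]$ is a side of a region $f$ outside $\Delta$, and by \ref{nosaddle}, $f$ has just one other side $Q$.

Apply \ref{facial} to $C[y,x]$, in the drawing formed by deleting the interior of $\Delta$. It shows that $Q\cup C[y,x]$ is a cycle, and so $Q$ has the same length as $C[x,y]$. We can therefore add $Q$ to the annular drawing, just outside $C[x,y]$, contrary to the maximality of $\Delta$. So there are no outer edges. This proves \ref{five}.~\bbox

Since the subdivision of a two-vertex network is both pinched and annular, \ref{four} and \ref{five} complete the proof of \ref{small}.

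\section{Examples}
To prove \ref{sharp}, we need something that splices and small grafts cannot create.
\begin{thm}\label{inherit}
Let $H$ be a simple 2-strong 3-weak digraph with at least four vertices. If a splice or small graft of $G_1,G_2$ contains a subdivision of $H$, then so does one of $G_1,G_2$.
\end{thm}
\Proof
Let $K$ be the subdivision. We call the vertices of $K$ that correspond to vertices of $H$ its {\em branch vertices}.

Consider a splice, with identified vertex $z$. No branch vertex is in the interior of a new thread. Since $H$ is 2-strong, the branch vertices other than $z$ lie in one strong component of $K\setminus z$. So they all lie in $G_1$, or all in $G_2$, and by reversing all edges if necessary we may assume the first. A subdivided edge that leaves $G_1$ does so along the $j$th new thread for some $j$, and returns at $z$. Replacing each such portion by $P_j$ gives a subdivision of $H$ in $G_1$.

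Now consider a small graft, and let $Z=S\cup T$. Since $H$ is 3-weak, the branch vertices not in $Z$ lie in one component of the underlying graph of $K\setminus Z$. So one of $G_1,G_2$ contains all the branch vertices. The edges of $K$ in the other form paths between the vertices of $Z$, at most one in each direction since $H$ is simple. If these paths are in $G_2$, replace them by the threads $P_{xy}$, and if they are in $G_1$, replace them by subpaths of $C$. This proves \ref{inherit}.~\bbox

\noindent{\bf Proof of \ref{sharp}.\ \ }
If we increase the length of every descent by one, an $\ell$-network becomes an $(\ell+1)$-network. Also, a pinched digraph does not have two disjoint cycles. So by \ref{inherit}, it is enough to find the following simple 2-strong 3-weak networks, each with two disjoint digons: one 4-network, infinitely many 5-networks, and one nonplanar 6-network. For the first we take $A$.

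\step{1}{There are infinitely many such 5-networks.}
Let $N\ge 8$ with $N\equiv 2\pmod 3$. Let $H_N$ have vertices $1\LL N$, and all edges $n\to n+3$ and $n\to n-2$ between them, with length one. Add the edges $1\to 2$, $2\to 3$, $N-2\to N-1$ and $N-1\to N$ with length two, and the edges $2\to 1$ and $N\to N-1$ with length three.

Let $L$ be the infinite digraph on $\mathbb{Z}$ with all edges $n\to n+3$ and $n\to n-2$. The map $(i,j)\mapsto 3i-2j$ identifies $L$ with the square grid, directed rightwards and upwards, on the cylinder $\mathbb{R}^2/\mathbb{Z}(2,3)$. A cycle of $L$ is a simple closed curve on the cylinder, so it winds around once and has length five. The six added edges correspond to the following paths of $L$, with the same lengths:
$$(1,-1,2),\qquad (2,0,3),\qquad (2,0,-2,1),$$
$$(N-2,N+1,N-1),\qquad (N-1,N+2,N),\qquad (N,N+3,N+1,N-1).$$
Any two of these that share an internal vertex have the same first vertex or the same last vertex. So each cycle of $H_N$ corresponds to a cycle of $L$, and has length five.

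Each residue class modulo three is the vertex set of a path, and every vertex outside the class has a neighbour in it. Deleting two vertices leaves one class intact, so $H_N$ is 3-weak.

Now delete one vertex $v$. The vertices of the opposite parity to $v$ form a path $D$ from $\{N-1,N\}$ to $\{1,2\}$, and every vertex outside $D$ has an in-neighbour and an out-neighbour in $D$. The classes of $1$ and $2$ modulo three give disjoint paths from $\{1,2\}$ to $\{N-1,N\}$, and one of them avoids $v$. Using the digons on $\{1,2\}$ and $\{N-1,N\}$, we see that $D$ lies in a closed walk avoiding $v$. So $H_N$ is 2-strong. This proves (1).

\step{2}{There is such a 6-network that is not planar.}
Take vertices $0,1,2,3,4,5,3',5'$, where $i$ and $i'$ have level $i$. Take the union of the cycles $(0,1,2,3,4,5)$ and $(0,1,2,3',4,5')$, the edge $0\to 2$, and digons on $\{1,4\}$, $\{3,5\}$ and $\{3',5'\}$. Give each edge $uv$ length $d(u,v)$.

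The descents are $5\to 3$, $5'\to 3'$, $4\to 1$, $5\to 0$ and $5'\to 0$. A cycle containing $5\to 3$ lies within $\{3,4,5\}$, and similarly for $5'\to 3'$. A cycle containing $4\to 1$ does not contain $0$, since $0$ and $1$ would both have to be followed by $2$. The last two descents have the same head. So each cycle has exactly one descent, and has length six. It is straightforward to check that the digraph is 2-strong and 3-weak. Contracting $\{3,5\}$ and $\{3',5'\}$ gives a graph containing $K_{3,3}$, with $\{0,2,4\}$ as one side. This proves (2), and so proves \ref{sharp}.~\bbox

\section{Weightable digraphs}
Although we have only studied equal weights, \ref{main} also describes all weightable digraphs.
\begin{thm}\label{weightable}
Let $G$ be strongly connected, with $\ell\ge 2$ vertices. Then $G$ is weightable if and only if some subdivision of $G$ can be made from cycles of length $\ell$ by splices, grafts and bypasses.
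\end{thm}
\Proof
If a subdivision of $G$ is $\ell$-cyclic, then dividing the lengths of the subdivided edges by $\ell$ shows that $G$ is weightable. Conversely, let $G$ be weightable. Seymour~\cite{three} proved that the weights can be chosen in $\{0,1\}$, so some set $F$ of edges contains exactly one edge of every cycle. Number the vertices $1\LL \ell$ so that $u<v$ for every edge $uv\notin F$. Give $uv$ length $v-u$ if $uv\notin F$, and length $v-u+\ell$ if $uv\in F$. This makes $G$ an $\ell$-network, and the result follows from \ref{main}. This proves \ref{weightable}.~\bbox

\end{document}
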